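\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\unit}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\prob}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\begin{center}
\Large\textbf{Uniqueness and completeness\\ of the quantum functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
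Asymptotic restriction of tensors is governed by Strassen's \emph{universal spectral points}. Christandl, Vrana and Zuiddam obtained the first nontrivial ones, the \emph{quantum functionals}, by maximising weighted marginal entropies over the orbit of a tensor, or equivalently over its entanglement polytope. Maximising other entanglement measures, or using more of the polytope, are the evident ways to look for further spectral points.

We prove that there are no further points of either kind. For complex tensors of every order $k\geq3$, a universal spectral point that is the maximum of \emph{any} continuous function over the normalised orbit closure is a quantum functional. The same holds for every universal spectral point that depends only on the entanglement polytope.

For order three we also solve the asymptotic inclusion problem for entanglement polytopes. The polytope of $s^{\otimes n}$ is contained in that of polynomially many direct copies of $t^{\otimes n}$, for all $n$, if and only if no quantum functional is larger at $s$ than at $t$. In particular, polytope inclusion cannot separate asymptotic subrank from asymptotic slice rank. Both theorems rest on a description of the limits of the orbits of tensors that approach a suitably chosen tensor.
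\end{abstract}

{\small\parag{Keywords} asymptotic spectrum, quantum functionals, entanglement polytope, entanglement monotones, quantum marginal problem, asymptotic subrank}

\section{Introduction}

\subsection{Spectral points from entanglement measures}

All tensors in this paper are complex and of order $k\geq3$. A \emph{format} is a tuple $d=(d_1,\dots,d_k)$ of positive integers. We put $V_d=\CC^{d_1}\otimes\dots\otimes\CC^{d_k}$ and $G=\mathrm{GL}_{d_1}\times\dots\times\mathrm{GL}_{d_k}$. A tensor $s$ is a \emph{restriction} of $t$, written $s\leq t$, if $s=(g_1\otimes\dots\otimes g_k)t$ for linear maps $g_i$. A \emph{degeneration} of $t$ is a limit of restrictions of $t$. We write $\oplus$ for direct sum, $\otimes$ for Kronecker product, and $\unit r=\sum_{j=1}^re_j^{\otimes k}$ for the unit tensor.

A \emph{universal spectral point} is a map $\xi$ from $k$-tensors to $\RR_{\geq0}$ that is $\leq$-monotone, additive under $\oplus$, multiplicative under $\otimes$, and has $\xi(\unit1)=1$. By Strassen's duality theorem \cite{Str88}, $s^{\otimes n}\leq\unit{2^{o(n)}}\otimes t^{\otimes n}$ holds exactly when $\xi(s)\leq\xi(t)$ for all such $\xi$. One would therefore like to have formulas for these maps.

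View a unit vector $\psi\in V_d$ as a quantum state with marginals $\rho_1(\psi),\dots,\rho_k(\psi)$. For $\theta$ in the set $\prob([k])$ of probability distributions on $[k]=\{1,\dots,k\}$, the \emph{quantum functional} is
\begin{equation}\label{qf}
F_\theta(t)=2^{E_\theta(t)},\qquad
E_\theta(t)=\max\Bigl\{\sum_{i=1}^k\theta_iH(\rho_i(\psi))\Bigm|\psi\in\overline{G\cdot t},\ \|\psi\|=1\Bigr\},
\end{equation}
where $H$ is the von Neumann entropy and $F_\theta(0)=0$. Christandl, Vrana and Zuiddam \cite{CVZ} proved that $F_\theta$ is a universal spectral point.

Formula \eqref{qf} can be read in two ways, and each suggests a source of more spectral points. The first reading is that $F_\theta$ is an entanglement measure maximised over an orbit closure.

\begin{definition}
A function $\xi$ on $k$-tensors is \emph{variational} if for every format $d$ there is an upper semicontinuous real function $u_d$ on the unit sphere of $V_d$ such that
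\[
\xi(t)=\max\{u_d(\psi)\mid\psi\in\overline{G\cdot t},\ \|\psi\|=1\}\quad\text{for all nonzero }t\in V_d.
\]
\end{definition}

The functions $u_d$ need not be unitarily invariant, and no relation between different formats is required. They may involve the entropies of all subsets of the legs, R\'enyi entropies of positive order, negativities, injective norms, or arbitrary polynomials in $\psi$ and $\overline\psi$.

The second reading is that $F_\theta(t)$ is a function of the \emph{entanglement polytope} $\Delta(t)$. This is the set of tuples $p=(p_1,\dots,p_k)$ of ordered marginal spectra of the norm-one degenerations of $t$. We pad spectra with zeros, so that polytopes of different formats can be compared. The polytope has much more structure than the numbers $E_\theta(t)$ record.

\parag{Uniqueness} Our first theorem classifies the spectral points that admit either reading.

\begin{theorem}\label{main1}
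Let $\xi$ be a universal spectral point for complex $k$-tensors. The following are equivalent.
\begin{enumerate}
\item $\xi=F_\theta$ for some $\theta\in\prob([k])$.
\item $\xi$ is variational.
\item $\xi(s)=\xi(t)$ whenever $s$ and $t$ have the same format and $\Delta(s)=\Delta(t)$.
\end{enumerate}
\end{theorem}

\parag{Completeness} If $s\leq t$, then $\Delta(s)\subseteq\Delta(t)$. So one may also try to refute an asymptotic restriction by comparing the polytopes of large tensor powers directly, using a different facet for each power. Our second theorem says that for order three this succeeds precisely when a quantum functional already gives an obstruction.

\begin{theorem}\label{main2}
Let $s$ and $t$ be nonzero complex $3$-tensors. The following are equivalent.
\begin{enumerate}
\item $F_\theta(s)\leq F_\theta(t)$ for all $\theta\in\prob([3])$.
\item There is an integer $c$ such that $\Delta(s^{\otimes n})\subseteq\Delta\bigl(\unit{(2n)^c}\otimes t^{\otimes n}\bigr)$ for all $n\geq1$.
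\item $\Delta(s^{\otimes n})\subseteq\Delta\bigl(\unit{2^{o(n)}}\otimes t^{\otimes n}\bigr)$.
\end{enumerate}
\end{theorem}

This is a duality theorem of Strassen's type in which the dual object is explicit. The inclusions are exact: every triple of marginal spectra reachable from $s^{\otimes n}$ is reached, including those on the boundary of the polytope. Some overhead is necessary. Indeed, $\unit{N^2}$ and the $N\times N$ matrix multiplication tensor have equal quantum functionals, but for $N\geq2$ the polytope of the former is not contained in that of the latter \cite{BCLNWZ}.

\subsection{Earlier work}

Sakabe, Do\u{g}an and Walter \cite{SDW} proved that the quantum functionals coincide with Strassen's upper support functionals. The closest earlier uniqueness theorem is due to Alman, Li and Pratt \cite{ALP}. For $k=3$ and $\theta$ on an edge of the triangle $\prob([3])$, they characterise $F_\theta$ by its values on matrix multiplication. Theorem~\ref{main1} has a different hypothesis and covers all $\theta$ and all $k$.

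Some hypothesis is needed. For $k\geq4$, the rank of a flattening with at least two legs on each side is a spectral point that is not of the form \eqref{qf}. More generally, \cite{CVZ} attaches an upper and a lower functional to any weighting of the bipartitions of $[k]$. These were studied further in \cite{BCFLN}, and Vrana and Zuiddam \cite{VZ} proved that the noncrossing upper functionals are spectral points.

For $k=3$, the bound $\omega\leq9/4$ on the exponent of matrix multiplication was obtained by bounding all spectral points \cite{OAI}. Bryant and Tupper \cite{BT} report that OpenAI has also announced a spectral point attaining $9/4$. We use neither result. By Theorem~\ref{main1}, no spectral point that witnesses $\omega>2$ is variational.

B\"urgisser and Ikenmeyer \cite{BI} studied moment polytopes as obstructions for tensor rank. Walter, Doran, Gross and Christandl \cite{WDGC} studied them as obstructions for entanglement transformations. Theorem~\ref{main2} determines their asymptotic power for every pair of $3$-tensors.

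\subsection{This paper}

\parag{Method} Suppose that $y_j\to\varphi$. A limit of points of the orbits $G\cdot y_j$ need not be a degeneration of $\varphi$, because the group can magnify the small difference $y_j-\varphi$. We show that the magnified part is confined to small formats when $\varphi$ has no large zero blocks. We then build such a $\varphi$ from few copies of a tensor with uniform marginals. For Theorem~\ref{main1} this gives a recursion for the largest value of $\xi$ in a format. For Theorem~\ref{main2} we show that the magnified part can itself be produced from $t^{\otimes n}$ at polynomial cost.

\parag{Limitations} We do not determine the whole asymptotic spectrum. We also do not decide whether asymptotic subrank equals asymptotic slice rank for all $3$-tensors. We prove that neither a variational spectral point nor polytope inclusion can separate the two.

\parag{Paper overview} Section~\ref{sec:uniform} collects preliminaries. Section~\ref{sec:limits} describes limits of orbits. Sections~\ref{sec:var} and~\ref{sec:poly} prove Theorems~\ref{main1} and~\ref{main2}. Section~\ref{sec:cons} gives consequences.

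\section{Uniform tensors}\label{sec:uniform}

In this section we recall how a tensor power is squeezed between tensors with uniform marginals and arbitrary tensors of nearly the same formats.

\parag{Notation} Logarithms are to base $2$. Inequalities, logarithms and roundings of tuples are taken entrywise. For $S\subseteq[k]$, $\rho_S(t)$ is the marginal of $tt^*$ on the legs in $S$. The rank $R_i(t)$ of $\rho_i(t)$ is the $i$th flattening rank. A nonzero $v\in V_d$ is \emph{uniform} if every $\rho_i(v)$ is a multiple of the identity. Unit tensors and products of uniform tensors are uniform. We write $\unit r_{ij}$ for the $r\times r$ identity matrix on legs $i$ and $j$, with all other legs of dimension one.

A \emph{Gaussian} matrix $\Gamma$ has independent standard complex Gaussian entries. We use the identities
\begin{equation}\label{wick}
\begin{split}
\EE\bigl[(\Gamma^*)^{\otimes2}X\,\Gamma^{\otimes2}\bigr]&=\Tr(X)\,\Id+\Tr(X\,\swap)\,\swap,\\
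\Tr\rho_S(t)^2&=\langle t\otimes t,\swap_S(t\otimes t)\rangle=\Tr\rho_{[k]\setminus S}(t)^2,
\end{split}
\end{equation}
as in the decoupling arguments of \cite{HOW}.

\subsection{Spectral points and polytopes}

Since $s+t\leq s\oplus t$, a spectral point satisfies $\xi(s+t)\leq\xi(s)+\xi(t)$. The next lemma and its proof are from \cite{CHNVZ}.

\begin{lemma}\label{closed}
Let $\xi$ be a universal spectral point and $X\subseteq V_d$. If $y$ lies in the Zariski closure of $X$, then $\xi(y)\leq\sup_{x\in X}\xi(x)$.
\end{lemma}
\begin{proof}
The tensor $y^{\otimes n}$ lies in the span of $\{x^{\otimes n}\mid x\in X\}$. This span has dimension polynomial in $n$. Apply $\xi$ and take $n$th roots.
\end{proof}

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a tuple of partitions of $n$, and let $P_\lambda$ be the product of the corresponding Schur--Weyl projectors on $V_d^{\otimes n}$. Say that $\lambda$ \emph{occurs} in $t$ if $P_\lambda t^{\otimes n}\neq0$. We use the following standard facts \cite{Bri,WDGC}.
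\begin{itemize}
\item For $t\neq0$, the set $\Delta(t)$ is a convex polytope with rational vertices.
\item Its rational points are the tuples $\lambda/n$ with $\lambda$ occurring in $t$.
\item The tuples occurring in $t$ are closed under addition.
\end{itemize}
In particular, for rational $p$ the condition $p\in\Delta(t)$ is Zariski open in $t$. Hence there is a largest polytope $\Delta_d$ in format $d$, and it is attained on a dense open subset of $V_d$.

The following is a quantitative form of arguments in \cite{CVZ}.

\begin{lemma}\label{pieces}
For every $t\neq0$ there is an integer $c$ such that the following hold for all $n\geq1$.
\begin{enumerate}
\item The tensor $t^{\otimes n}$ is a sum of at most $(2n)^c$ tensors. For each of them there is a $p\in\Delta(t)$ such that $R_i\leq(2n)^c2^{nH(p_i)}$ for all $i$.
\item For every $p\in\Delta(t)$ there is a uniform $v\leq t^{\otimes n}$ whose format $d$ satisfies $d_i\geq(2n)^{-c}2^{nH(p_i)}$ for all $i$.
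\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu\vdash n$ have a bounded number of parts. The Specht module $[\mu]$ has dimension $2^{nH(\mu/n)}$ up to a factor polynomial in $n$, and its multiplicity in Schur--Weyl duality is polynomial in $n$. So statement 1 follows from $t^{\otimes n}=\sum_\lambda P_\lambda t^{\otimes n}$.

For statement 2, write the vertices of $\Delta(t)$ as $\lambda^a/n_a$ with $\lambda^a$ occurring in $t$. Write $p=\sum_ac_a\lambda^a/n_a$ as a convex combination. Then $\lambda=\sum_a\lfloor nc_a/n_a\rfloor\lambda^a$ occurs in some degree $n'\leq n$, and $\lambda=np+O(1)$ uniformly in $p$. Apply linear forms to the multiplicity spaces in $P_\lambda t^{\otimes n'}$ so that the result is nonzero. This gives an $S_{n'}$-invariant tensor $v\in[\lambda_1]\otimes\dots\otimes[\lambda_k]$, which is uniform by Schur's lemma. Finally, $\log\dim[\lambda_i]=nH(p_i)+O(\log2n)$.
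\end{proof}

\subsection{Filling a flattening}

We need one averaging argument. See \cite{VZ} for a related use of subspace averaging.

\begin{lemma}\label{span}
Let $y\in V_d$ and $D=d_2\cdots d_k$. If $R_1(y)\geq D/B$, then every tensor of format $(e,d_2,\dots,d_k)$, for any $e$, is a restriction of $\unit{\lceil B\ln2D\rceil}\otimes y$.
\end{lemma}
\begin{proof}
The flattening of $y$ has a kernel $K\subseteq\CC^D$ of dimension at most $(1-1/B)D$. Let $u$ be a product of independent Haar unitaries on legs $2,\dots,k$. For any subspace $X$, with $P_X$ its orthogonal projector,
\[
\EE\dim(X\cap uK)\leq\EE\Tr(P_XuP_Ku^*)\leq(1-1/B)\dim X.
\]
So some $\lceil B\ln2D\rceil$ translates of $K$ have zero intersection. Add the corresponding translates of $y$, keeping their first legs in independent subspaces. The result has $R_1=D$. It therefore restricts to every tensor of the stated format.
\end{proof}

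\section{Limits of orbits}\label{sec:limits}

In this section we fix tensors $\varphi_1,\dots,\varphi_m$ of formats $d^1,\dots,d^m$, and we put $M=(m+1)^2$. A \emph{product map} is a map $g=g_1\otimes\dots\otimes g_k$. We write $\sigma_1(g_i)\geq\sigma_2(g_i)\geq\cdots$ for the singular values of $g_i$.

\begin{definition}
A format $x$ is \emph{visible} for $(\varphi_1,\dots,\varphi_m)$ if there is no relation
\begin{equation}\label{relation}
\sum_{\beta\in S}(\pi_{\beta1}\otimes\dots\otimes\pi_{\beta k})\varphi_\beta=0
\end{equation}
with $\emptyset\neq S\subseteq[m]$ and surjective linear maps $\pi_{\beta i}:\CC^{d^\beta_i}\to\CC^{x_i}$. Let $Z_\beta$ be the set of index tuples $z\leq d^\beta$ for which $\lceil z/M\rceil$ is not visible.
\end{definition}

For $m=1$, visibility of $x$ means that $\varphi_1$ has no zero block of format $x$ in any bases.

\begin{proposition}\label{limit}
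Suppose that $y_\beta^{(j)}\to\varphi_\beta$ for each $\beta$ as $j\to\infty$. Suppose that $\sum_\beta g_\beta^{(j)}y_\beta^{(j)}\to\psi$ for product maps $g_\beta^{(j)}$ into a fixed space. Then
\[
\psi=\lim_{j\to\infty}\sum_{\beta=1}^m\bigl(g_\beta^{(j)}\varphi_\beta+\chi_\beta^{(j)}\bigr),
\]
where $\chi_\beta^{(j)}$ is a restriction of a tensor supported on $Z_\beta$.
\end{proposition}

The summands may be unbounded and cancel each other. To control this we use an argument of Knill, Laflamme and Viola \cite{KLV}.

\begin{lemma}\label{klv}
Let $A_1,\dots,A_m$ be Hermitian forms on a Hilbert space of dimension greater than $M(x-1)$. There is an $x$-dimensional subspace on which each $A_\beta$ is a multiple of the inner product.
\end{lemma}
\begin{proof}
Let $q=(m+1)(x-1)+1$. Choose orthonormal vectors $w_1,\dots,w_q$ that are pairwise orthogonal for every $A_\beta$. This can be done greedily, since each new vector must satisfy at most $(m+1)(q-1)=M(x-1)$ linear conditions.

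By Tverberg's theorem \cite{Tve}, the $q$ points $(A_\beta(w_l,w_l))_\beta\in\RR^m$ can be split into $x$ classes whose convex hulls share a point. In each class form $\sum_l\sqrt{c_l}\,w_l$, where the $c_l$ are the convex coefficients of that point. These $x$ vectors span the required subspace.
\end{proof}

\begin{lemma}\label{weights}
There is a constant $C$ such that for all $(y_\beta)$ close enough to $(\varphi_\beta)$, all product maps $g_\beta$ into a common space, all $\alpha\in[m]$ and all $z\leq d^\alpha$ outside $Z_\alpha$,
\[
\prod_{i=1}^k\sigma_{z_i}(g_{\alpha i})\leq C\,\Bigl\|\sum_\beta g_\beta y_\beta\Bigr\|.
\]
\end{lemma}
\begin{proof}
There are finitely many pairs $(\alpha,z)$, so fix one and put $x=\lceil z/M\rceil$. Consider sums $\sum_\beta\lambda_\beta\pi_\beta\varphi_\beta$ over those $\beta$ with $x\leq d^\beta$. Here $\lambda_\beta\geq0$, $\max_\beta\lambda_\beta=1$, and $\pi_\beta$ is a product of coisometries onto the spaces $\CC^{x_i}$. These data form a compact set, and no such sum vanishes, because $x$ is visible. So there is a $c>0$ such that
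\begin{equation}\label{compact}
\Bigl\|\sum_\beta\lambda_\beta\pi_\beta y_\beta\Bigr\|\geq c\max_\beta\lambda_\beta
\end{equation}
for all $\lambda_\beta\geq0$, all such $\pi_\beta$, and all $(y_\beta)$ near $(\varphi_\beta)$.

We may assume that every $\sigma_{z_i}(g_{\alpha i})$ is positive. Since $z_i>M(x_i-1)$, Lemma~\ref{klv} applies to the forms $w\mapsto\|g_{\beta i}^*w\|^2$ on the span of the first $z_i$ left singular vectors of $g_{\alpha i}$. Let $P_i$ be the orthogonal projection onto the resulting subspace, which we identify with $\CC^{x_i}$. Each $P_ig_{\beta i}$ is zero or a positive multiple of a coisometry. For $\beta=\alpha$ the multiple is at least $\sigma_{z_i}(g_{\alpha i})$. Now apply the contraction $P_1\otimes\dots\otimes P_k$ to $\sum_\beta g_\beta y_\beta$ and use \eqref{compact}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
We omit $j$ from the notation. Expand $r_\beta=y_\beta-\varphi_\beta$ in the right singular bases of the maps $g_{\beta i}$. Split it as $r_\beta'+r_\beta''$, with $r_\beta'$ supported on $Z_\beta$ and $r_\beta''$ on the complement. Put $\chi_\beta=g_\beta r_\beta'$. By Lemma~\ref{weights},
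\[
\|g_\beta r_\beta''\|\leq C\,\Bigl\|\sum_\alpha g_\alpha y_\alpha\Bigr\|\,\|r_\beta\|\longrightarrow0.\qedhere
\]
\end{proof}

\section{Variational spectral points}\label{sec:var}

In this section we prove Theorem~\ref{main1}. Statement 1 implies statements 2 and 3 by \eqref{qf}. From now on $\xi$ is a universal spectral point satisfying statement 2 or statement 3, and $f=\log\xi$.

The proof has three parts. We derive a recursion for the largest value of $\xi$ in a format. We deduce that, in formats that cannot be shrunk for free, all uniform tensors nearly attain this value. We then compare different uniform tensors of equal format to find $\theta$.

\subsection{The largest value in a format}

Put $\Xi(d)=\sup_{y\in V_d}\xi(y)$, and put $\Xi(d)=0$ if some $d_i$ is zero. The function $\Xi$ is monotone and super-multiplicative. Multiplying one $d_i$ by a positive integer $c$ multiplies $\Xi$ by at most $c$, by subadditivity. So, by Fekete's lemma,
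\[
\gamma(h)=\lim_{n\to\infty}\tfrac1n\log\Xi\bigl(\lfloor2^{nh}\rfloor\bigr)\qquad(h\in\RR_{\geq0}^k)
\]
exists and is monotone and continuous. Moreover, $\log\Xi(d)\leq\gamma(\log d)$ for every $d$, and $\log\Xi(d)=n\gamma(h)+o(n)$ along any sequence of formats with $\log d=nh+O(1)$.

\begin{lemma}\label{recursion}
Let $\varphi\in V_d$ be nonzero. Suppose that every format $x$ with $\delta d\leq x\leq d$ is visible for $\varphi$. Let $d^{[i]}$ be $d$ with $d_i$ replaced by $\lfloor4\delta d_i\rfloor$. Then
\[
\Xi(d)\leq2\Bigl(\xi(\varphi)+\sum_{i=1}^k\Xi(d^{[i]})\Bigr).
\]
\end{lemma}
\begin{proof}
Let $b$ be the quantity in parentheses. Let $Y$ be the closure of the set of sums $g\varphi+\chi_1+\dots+\chi_k$ with $g\in G$ and $R_i(\chi_i)\leq4\delta d_i$. This is an irreducible variety, and $\xi\leq b$ on $Y$ by Lemma~\ref{closed}.

Apply Proposition~\ref{limit} with $m=1$ and $M=4$. Each $z\in Z_1$ has $z_i<4\delta d_i$ for some $i$. Hence
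\begin{equation}\label{inY}
y_j\to\varphi,\quad\psi_j\in\overline{G\cdot y_j},\quad\psi_j\to\psi\qquad\Longrightarrow\qquad\psi\in Y.
\end{equation}

Suppose that $\xi$ is variational. Given $y\in V_d$, put $y_j=\varphi+y/j$. Choose unit vectors $\psi_j\in\overline{G\cdot y_j}$ with $u_d(\psi_j)=\xi(y_j)$, and pass to a subsequence with limit $\psi$. Since $y=j(y_j-\varphi)$, we have $\xi(y)-\xi(\varphi)\leq u_d(\psi_j)$. Upper semicontinuity and \eqref{inY} give
\[
\xi(y)-\xi(\varphi)\leq u_d(\psi)\leq\xi(\psi)\leq b.
\]

Suppose instead that $\xi$ depends only on the polytope. Then $\xi$ is constant on the dense open set $U=\{y\mid\Delta(y)=\Delta_d\}$. Take $y_j\in U$ tending to $\varphi$. By \eqref{inY}, every vertex $p$ of $\Delta_d$ is the tuple of marginal spectra of some unit vector in $Y$. So each of the open sets $\{y\in Y\mid p\in\Delta(y)\}$ is nonempty. As $Y$ is irreducible, these sets have a common point, which lies in $U$. Thus $\xi\leq b$ on $U$. Every tensor in $V_d$ is a sum of two elements of $U$, so $\Xi(d)\leq2b$.
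\end{proof}

\subsection{Removing zero blocks}

The next lemma supplies the tensor $\varphi$. It uses small-bias sets of Weyl operators, as in \cite{AS}.

\begin{lemma}\label{noblocks}
Let $v\in V_d$ be uniform, with $d_1=\max_id_i$. Let $0<\delta<1$ and $\lambda=\delta^{k-1}/(4k)$. Suppose that $D=d_2\cdots d_k$ is at least $d_1/\lambda^2$. Then there is a nonzero $\varphi\in V_d$ for which all formats $x$ with $\delta d\leq x\leq d$ are visible, and
\[
\varphi\leq\unit L\otimes v,\qquad L\leq(C\lambda^{-2}\log2d_1)^{k-1},
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $\|v\|=1$, and write $\|\cdot\|_2$ for the Frobenius norm. The Weyl operators on $\CC^{d_i}$, that is, the products of powers of the shift and clock matrices, are indexed by $(\ZZ/d_i\ZZ)^2$. They form an orthogonal basis of the matrices, and conjugation acts diagonally on this basis through the characters of that group. By Hoeffding's inequality and a union bound, some multiset $\mathcal U_i$ of at most $C\lambda^{-2}\log2d_i$ of them has all nontrivial character averages at most $\lambda$ in absolute value. Let $\mathcal E_i(X)$ be the average of $uXu^*$ over $u\in\mathcal U_i$.

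Put $\rho=(\mathcal E_2\otimes\dots\otimes\mathcal E_k)\bigl(\rho_{\{2,\dots,k\}}(v)\bigr)$. The map in this formula fixes the identity and shrinks every other Weyl component by at least the factor $\lambda$. So
\[
\|\rho\|_2^2\leq1/D+\lambda^2/d_1\leq2\lambda^2/d_1.
\]

For $i\geq2$ let $P_i$ be an orthogonal projector of rank $\delta_id_i\geq\delta d_i$, and put $P=P_2\otimes\dots\otimes P_k$. The operator $Q_i=\mathcal E_i^*(P_i)$ lies between $0$ and $\Id$. Since $v$ is uniform,
\[
\|(Q_i-\delta_i)v\|=\|Q_i-\delta_i\Id\|_2/\sqrt{d_i}\leq\lambda.
\]
Replacing the $Q_i$ by the $\delta_i$ one at a time gives
\[
\Tr(P\rho)=\langle v,(\Id\otimes Q_2\otimes\dots\otimes Q_k)v\rangle\geq\delta^{k-1}-k\lambda=3k\lambda.
\]
Therefore
\begin{equation}\label{bigrank}
\rk(P\rho P)\geq\frac{\Tr(P\rho)^2}{\|\rho\|_2^2}>kd_1.
\end{equation}

Let $L=\prod_{i\geq2}|\mathcal U_i|$ and $\tilde v=\sum_ue_u\otimes(\Id\otimes u)v$. Here $u$ runs over the products $u_2\otimes\dots\otimes u_k$ with $u_i\in\mathcal U_i$, and the orthonormal vectors $e_u$ are placed on the first leg. Then $\tilde v\leq\unit L\otimes v$, and the marginal of $\tilde v$ on legs $2,\dots,k$ is $L\rho$.

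Let $\varphi$ be obtained from $\tilde v$ by a map $a:\CC^{Ld_1}\to\CC^{d_1}$ on the first leg. Put $x=\lceil\delta d\rceil$. Fix surjections $\pi_i:\CC^{d_i}\to\CC^{x_i}$. By \eqref{bigrank}, the equation $(\pi_1\otimes\dots\otimes\pi_k)\varphi=0$ imposes more than $kx_1d_1$ independent linear conditions on $a$. The tuples $(\pi_i)$ form a variety of dimension $\sum_ix_id_i\leq kx_1d_1$. So for general $a$ there is no solution, and $x$ is visible. Larger formats are then visible as well.
\end{proof}

Call $h\in\RR_{\geq0}^k$ \emph{minimal} if $\gamma(h')<\gamma(h)$ whenever $0\leq h'\leq h$ and $h'\neq h$. By continuity, below every $h$ there is a minimal $h'$ with $\gamma(h')=\gamma(h)$. A flattening rank is at most the product of the other dimensions. So minimal vectors lie in the cone
\[
\mathcal C=\Bigl\{h\in\RR_{\geq0}^k\Bigm|h_i\leq\sum_{j\neq i}h_j\text{ for all }i\Bigr\}.
\]

\begin{proposition}\label{key}
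Let $h$ be minimal. For each $n$ let $v_n$ be a uniform tensor whose format $d$ satisfies $\log d=nh+O(1)$. Then $f(v_n)=n\gamma(h)+o(n)$.
\end{proposition}
\begin{proof}
The upper bound holds by the definition of $\gamma$. If $h_i=\sum_{j\neq i}h_j$ for some $i$, then Lemma~\ref{span} gives $\Xi(d)\leq O(n)\,\xi(v_n)$, and we are done.

Otherwise, fix a small $\eta>0$ and put $\delta=2^{-\eta n}$. After relabelling the legs, Lemma~\ref{noblocks} applies for all large $n$. With Lemma~\ref{recursion} it gives
\[
\Xi(d)\leq2^{2k^2\eta n+o(n)}\,\xi(v_n)+2\sum_i\Xi(d^{[i]}).
\]
If $h_i=0$, the $i$th term of the sum vanishes for large $n$. If $h_i>0$, it equals $2^{n\gamma(h-\eta e_i)+o(n)}$, which by minimality is exponentially smaller than $\Xi(d)$. Hence $f(v_n)\geq n(\gamma(h)-2k^2\eta)-o(n)$. Let $\eta\to0$.
\end{proof}

\subsection{Finding the weights}

Put $\ell_{ij}=f(\unit2_{ij})$. Then $f(\unit r_{ij})=\ell_{ij}\log r$, by monotonicity and multiplicativity. By contracting with $\unit r_{ij}$, a restriction can move an $r$-dimensional tensor factor from leg $i$ to leg $j$. In particular, $\ell$ satisfies the triangle inequality.

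\begin{lemma}\label{star-metric}
There is a $\theta\in\RR_{\geq0}^k$ with $\ell_{ij}=\theta_i+\theta_j$ for all $i\neq j$. Moreover $\gamma(h)\leq\theta\cdot h$ for all $h$, with equality on $\mathcal C$.
\end{lemma}
\begin{proof}
Let $w$ be a nonnegative weighting of the edges of the complete graph on $[k]$. Let $\deg w$ be its vector of weighted degrees, and put $\ell(w)=\sum_{i<j}w_{ij}\ell_{ij}$. The tensors $\bigotimes_{i<j}\unit{2^{\lfloor nw_{ij}\rfloor}}_{ij}$ are uniform. So Proposition~\ref{key} gives
\begin{equation}\label{graphs}
\ell(w)\leq\gamma(\deg w),\quad\text{with equality if $\deg w$ is minimal.}
\end{equation}
Every $h\in\mathcal C$ is of the form $\deg w$. To see this, divide a circle into arcs of lengths $h_i$, and let $w_{ij}$ be the measure of the points of arc $i$ whose antipode lies in arc $j$.

Fix four legs and let $h$ be their indicator vector. The three perfect matchings on these legs have values $\ell(w)$ at most $\gamma(h)$. We claim that all three values equal $\gamma(h)$. If $h$ is minimal, this is \eqref{graphs}.

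Otherwise, take a minimal $h'\leq h$ with $\gamma(h')=\gamma(h)$, and write $h'=\deg w$. Then $w$ is a fractional matching of $K_4$ that is not perfect, and $\ell(w)=\gamma(h)$. The vertices of the fractional matching polytope of $K_4$ are the matchings and the triangles with weights $\frac12$. All of them have value at most $\gamma(h)$. So some vertex other than a perfect matching has value $\gamma(h)$. By the triangle inequality, some triangle then has perimeter $\Pi\geq2\gamma(h)$. The three edges from this triangle to the fourth leg have total length at least $\Pi/2$. So the values of the three perfect matchings sum to at least $3\gamma(h)$. This proves the claim.

By the claim, $\theta_i=\frac12(\ell_{ij}+\ell_{il}-\ell_{jl})\geq0$ does not depend on the choice of distinct $j,l\neq i$. It satisfies $\ell_{ij}=\theta_i+\theta_j$, so $\ell(w)=\theta\cdot\deg w$. Now \eqref{graphs} gives $\gamma(h)\geq\theta\cdot h$ on $\mathcal C$. For any $h$, choose a minimal $h'\leq h$ with $\gamma(h')=\gamma(h)$. Then $\gamma(h)=\theta\cdot h'\leq\theta\cdot h$.
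\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $\theta$ from Lemma~\ref{star-metric} and define $E_\theta$ by \eqref{qf}. We show that $f=E_\theta$. Evaluating at $\unit2$ then gives $\sum_i\theta_i=1$.

Since $\log\Xi(d)\leq\theta\cdot\log d$, statement 1 of Lemma~\ref{pieces} gives $nf(t)\leq nE_\theta(t)+O(\log2n)$. So $f\leq E_\theta$, and in particular $\theta\neq0$. By statement 2 of Lemma~\ref{pieces}, the reverse inequality follows from
\begin{equation}\label{goal}
f(v)\geq\theta\cdot\log d\quad\text{for every uniform }v\in V_d.
\end{equation}

Let $S$ be the support of $\theta$. First suppose that $d_i=1$ for all $i\notin S$. Then $h=\log d$ lies in $\mathcal C$. It is minimal, because $\gamma(h')\leq\theta\cdot h'<\theta\cdot h=\gamma(h)$ for every smaller $h'$. Proposition~\ref{key} applied to $v^{\otimes n}$ gives \eqref{goal}. Hence $f=E_\theta$ on all tensors whose legs outside $S$ have dimension one. If $S=[k]$, we are done.

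Otherwise fix $o\notin S$, and let $v\in V_d$ be uniform of norm one. Since $\ell$ vanishes between legs outside $S$, we can move all those legs to $o$ without changing $f(v)$. If $S=\{a\}$, then $v$ is now equivalent to $\unit{d_a}_{ao}$, and \eqref{goal} holds.

Let $|S|\geq2$. Put $Q=\prod_{a\in S}d_a$, $x_a=Q/d_a$ and $X=\prod_{a\in S}x_a$. Apply to leg $o$ a Gaussian map into $\bigotimes_{a\in S}\CC^{x_a}$, and move the factor $\CC^{x_a}$ to leg $a$. The resulting tensor $\psi$ is almost surely nonzero, and
\begin{equation}\label{teleport}
f(v)+\sum_{a\in S}\theta_a\log x_a\geq f(\psi)=E_\theta(\psi).
\end{equation}
We have $\EE\|\psi\|^2=X$, and \eqref{wick} gives
\[
\EE\Tr\rho_a(\psi)^2=X^2\Bigl(\frac1{x_ad_a}+\frac{x_a}X\Tr\rho_{S\setminus\{a\}}(v)^2\Bigr)\leq\frac{2X^2}Q.
\]
Here the second term in parentheses equals $1/Q$ if $|S|=2$, and it is at most $x_a/X\leq1/Q$ if $|S|\geq3$.

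Since $X^2\leq\EE\|\psi\|^4$, some outcome $\psi\neq0$ has $\sum_a\Tr\rho_a(\psi)^2\leq(2k/Q)\|\psi\|^4$. Its normalised marginals on the legs in $S$ have entropy at least $\log(Q/2k)$. So \eqref{teleport} gives $f(v)\geq\theta\cdot\log d-\sum_a\theta_a\log2k$. Applying this to $v^{\otimes n}$ and letting $n\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Entanglement polytopes of tensor powers}\label{sec:poly}

In this section $k=3$. We deduce Theorem~\ref{main2} from the following statement, which involves no tensor powers.

\begin{theorem}\label{oneshot}
Let $v_1,\dots,v_m$ be uniform $3$-tensors of formats $d^1,\dots,d^m$, with all dimensions at most $D$. There are an integer $L=O(m^8\log^42D)$ and tensors $\varphi_\beta\in V_{d^\beta}$ with $\varphi_\beta\leq\unit{96m}\otimes v_\beta$ such that $T=\unit L\otimes(v_1\oplus\dots\oplus v_m)$ has the following properties.
\begin{enumerate}
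\item Every limit $\psi$ as in Proposition~\ref{limit} is a degeneration of $T$.
\item $\Delta(s_1\oplus\dots\oplus s_m)\subseteq\Delta(T)$ for all $s_\beta\in V_{d^\beta}$.
\end{enumerate}
\end{theorem}

Call a format $x\leq d$ \emph{thin in $d$} if $\prod_{j\neq i}x_j\leq12m\,d_i$ for some $i$, and \emph{thick in $d$} otherwise. We show that tensors of thin format are cheap to produce, and that the remaining formats can be made visible.

\subsection{Thin formats}

\begin{lemma}\label{thin}
Let $v\in V_d$ be uniform and let $x$ be thin in $d$. Every tensor of format $x$ is a restriction of $\unit{O(m\log(2x_1x_2x_3))}\otimes v$.
\end{lemma}
\begin{proof}
Say $x_2x_3\leq12md_1$ and $\|v\|=1$. Let $y$ be obtained from $v$ by independent Gaussian maps into $\CC^{x_2}$ and $\CC^{x_3}$ on the last two legs. Then $\EE\|y\|^2=x_2x_3$, and \eqref{wick} gives
\[
\EE\Tr\rho_1(y)^2=\frac{x_2^2x_3^2}{d_1}+\frac{x_2x_3^2}{d_3}+\frac{x_2^2x_3}{d_2}+x_2x_3\leq(12m+3)\,x_2x_3.
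\]
Since $\|y\|^4\leq R_1(y)\Tr\rho_1(y)^2$, some outcome has $R_1(y)\geq x_2x_3/(12m+3)$. Apply Lemma~\ref{span}.
\end{proof}

\subsection{Thick formats}

In this subsection we view tensors as trilinear forms, so surjections on the legs become injections. We use two elementary facts.

First, suppose that a uniform tensor $\tau$ of format $(N_1,N_2,N_3)$ vanishes on a product of subspaces of codimensions $y_1,y_2,y_3$. Then
\begin{equation}\label{union}
y_1/N_1+y_2/N_2+y_3/N_3\geq1.
\end{equation}
This follows by evaluating at $\tau$ the inequality $\Id-P_1P_2P_3\leq\sum_i(\Id-P_i)$ for commuting orthogonal projectors.

Second, let $v\mapsto A(v)$ be a linear family of matrices, and let $X$ be an irreducible component of $\{v\mid\rk A(v)\leq r\}$. At a general point $v\in X$, every tangent vector $v'$ to $X$ satisfies
\begin{equation}\label{tangent}
A(v')\ker A(v)\subseteq\operatorname{im}A(v).
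\end{equation}
This way of turning codimension into zero blocks is familiar from the theory of geometric rank \cite{CM}.

\begin{lemma}\label{expand}
Let $\tau$ be uniform of format $N=96m\cdot d$. Let $b:\CC^{d_2}\to\CC^{N_2}$ and $c:\CC^{d_3}\to\CC^{N_3}$ be general linear maps. Then for every $x$ thick in $d$, and all subspaces $V\subseteq\operatorname{im}b$ and $W\subseteq\operatorname{im}c$ of dimensions $x_2$ and $x_3$, the linear forms $\tau(\cdot,v,w)$ with $v\in V$ and $w\in W$ span a space of dimension greater than $R=3md_1$.
\end{lemma}
\begin{proof}
There are finitely many $x$, so fix one. By symmetry assume $x_2d_2\geq x_3d_3$. Thickness and $x\leq d$ give
\begin{equation}\label{thick}
x_2x_3>4R,\qquad x_3>12\max(d_1/d_2,\,d_2/d_1).
\end{equation}

\emph{Step 1.} We claim that a general $c$ has the following property. If $\tau$ vanishes on $A'\times B'\times W'$, where $A'$ and $B'$ have codimensions $y_1$ and $y_2$ and $W'\subseteq\operatorname{im}c$, then
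\begin{equation}\label{compress}
py_1+qy_2\geq\tfrac14\min(pN_1,qN_2)
\end{equation}
for all positive integers $p,q$ with $pq\leq\dim W'$.

The tensor $\tau\otimes\unit p_{13}\otimes\unit q_{23}$ is uniform of format $(pN_1,qN_2,pqN_3)$. Its slices are the $p\times q$ block matrices $(\tau(\cdot,\cdot,w_{ij}))_{ij}$. By \eqref{tangent} and \eqref{union}, the tuples $(w_{ij})$ for which this matrix has rank less than $\frac14\min(pN_1,qN_2)$ have codimension greater than $pqN_3/2\geq pqd_3$.

The linearly independent $pq$-tuples in $\CC^{d_3}$ form a variety of dimension at most $pqd_3$. Evaluation of $c$ at any one of them is a surjective linear function of $c$. So a general $c$ maps none of them into the low-rank locus. On the other hand, for $w_{ij}\in W'$ the block matrix has rank at most $py_1+qy_2$. This proves \eqref{compress}. Fix such a $c$.

\emph{Step 2.} Fix $W\subseteq\operatorname{im}c$ of dimension $x_3$ and a space $S\subseteq(\CC^{N_1})^*$ of dimension at most $R$. For $v\in\CC^{N_2}$, let $A(v):W\to(\CC^{N_1})^*/S$ send $w$ to $\tau(\cdot,v,w)$. We claim that
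\[
\{v\mid\rk A(v)\leq\min(R,x_3/2)\}
\]
has codimension at least $12md_2$.

Consider a component, of codimension $y_2$. By \eqref{tangent}, $\tau$ vanishes on some $A'\times B'\times W'$, where $A'$ has codimension $y_1\leq2R$, $B'$ is a tangent space of the component, and $W'\subseteq W$ has dimension at least $x_3/2$. If $d_2\geq d_1$, take $(p,q)=(\lceil d_2/d_1\rceil,1)$. Otherwise take $(p,q)=(1,\lfloor d_1/d_2\rfloor)$. In both cases $pq\leq x_3/2$ by \eqref{thick}, $pN_1\geq qN_2$, and $p/q\leq2d_2/d_1$. So \eqref{compress} gives
\[
y_2\geq N_2/4-4Rd_2/d_1=12md_2.
\]

\emph{Step 3.} Fix $W$. Consider the tuples $(v_1,\dots,v_{x_2})$ in $\CC^{N_2}$ for which the forms $\tau(\cdot,v_j,w)$, $w\in W$, span a space of dimension at most $R$. Add the vectors $v_j$ one at a time. The dimension of the span grows by more than $x_3/2$ in at most $2R/x_3<x_2/2$ steps. In each other step, Step 2 confines $v_j$ to a set of codimension at least $12md_2$, given the earlier vectors. So these tuples have codimension at least $6mx_2d_2$.

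The choices of $W$ and of a linearly independent $x_2$-tuple in $\CC^{d_2}$ form a variety of dimension at most $x_3d_3+x_2d_2\leq2x_2d_2$. Hence a general $b$ produces no such tuple for any $W$.
\end{proof}

\begin{lemma}\label{visible}
For each $\beta$ let $\varphi_\beta$ be a general restriction of $\unit{96m}\otimes v_\beta$ to format $d^\beta$. If a format $x$ is not visible for $(\varphi_1,\dots,\varphi_m)$, then $x$ is thin in some $d^\beta$.
\end{lemma}
\begin{proof}
Let $a_\beta,b_\beta,c_\beta$ be the maps defining $\varphi_\beta$. Fix all $b_\beta$ and $c_\beta$ as in Lemma~\ref{expand}. Fix $x$ and a nonempty $S\subseteq[m]$ such that $x$ is thick in $d^\beta$ for every $\beta\in S$. There are finitely many such pairs. So it suffices to exclude the relation \eqref{relation} for general $(a_\beta)$.

Choose $\alpha\in S$ and $i\in[3]$ maximising $x_id_i^\alpha$. The assertion that general maps admit no such relation is symmetric in the legs, so we may assume $i=1$. The tuples $(\pi_{\beta i})$ form a variety of dimension at most $3mx_1d_1^\alpha$. Fix one tuple, and fix $a_\beta$ for $\beta\neq\alpha$. Then \eqref{relation} is an affine linear system in $a_\alpha$. By Lemma~\ref{expand}, its rank exceeds $x_1\cdot3md_1^\alpha$. Hence the $(a_\beta)$ that admit a relation lie in a proper subvariety.
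\end{proof}

\subsection{Inclusion of polytopes}

\begin{proof}[Proof of Theorem~\ref{oneshot}]
Take the $\varphi_\beta$ from Lemma~\ref{visible}. Partition $Z_\beta$ into $O(\log^32D)$ classes according to $\lfloor\log z\rfloor$. Pick $z$ in a class and put $x=\lceil z/M\rceil$. Then $x$ is thin in some $d^\alpha$, and every index tuple of the class is at most $2Mx$. So a tensor supported on $Z_\beta$ is a sum of $O(M^3\log^32D)$ tensors, each equivalent to a tensor of thin format.

By Lemma~\ref{thin}, each of these is a restriction of $O(m\log2D)$ direct copies of some $v_\alpha$. There are $m$ values of $\beta$, and $M^3=O(m^6)$. So, for a suitable $L=O(m^8\log^42D)$, every tensor $\sum_\beta(g_\beta\varphi_\beta+\chi_\beta)$ in Proposition~\ref{limit} is a restriction of $T$. This proves statement 1.

For statement 2, put $s=\bigoplus_\beta s_\beta$ and $\varphi=\bigoplus_\beta\varphi_\beta$, and let $p$ be a vertex of $\Delta(s)$. The condition $p\in\Delta(s+z\varphi)$ is Zariski open in $z\in\CC$ and holds at $z=0$. So $p\in\Delta(\varphi+s/j)$ for all large integers $j$. Choose unit vectors in the orbits of $\varphi+s/j$ whose marginal spectra tend to $p$, and pass to a convergent subsequence. The limit has marginal spectra $p$, and it is a degeneration of $T$ by statement 1. Thus the convex set $\Delta(T)$ contains every vertex of $\Delta(s)$.
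\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Statement 2 implies statement 3. Statement 3 gives $F_\theta(s)^n\leq2^{o(n)}F_\theta(t)^n$, and hence statement 1.

Assume statement 1 and let $p\in\Delta(s)$. Entropy is concave and $\Delta(t)$ is convex. So the minimax theorem gives
\[
\max_{q\in\Delta(t)}\min_{i\in[3]}\bigl(H(q_i)-H(p_i)\bigr)=\min_{\theta\in\prob([3])}\Bigl(E_\theta(t)-\sum_i\theta_iH(p_i)\Bigr)\geq0.
\]
Thus some $q\in\Delta(t)$ has $H(q_i)\geq H(p_i)$ for all $i$.

Apply statement 1 of Lemma~\ref{pieces} to $s$, and statement 2 to $t$. We obtain $s^{\otimes n}\leq s_1\oplus\dots\oplus s_m$ with $m\leq(2n)^{O(1)}$, where each $s_\beta$ has the format of a uniform tensor $v_\beta\leq\unit{(2n)^{O(1)}}\otimes t^{\otimes n}$. All dimensions are $2^{O(n)}$. So the tensor $T$ in Theorem~\ref{oneshot} is a restriction of $\unit{(2n)^{O(1)}}\otimes t^{\otimes n}$, and $\Delta(s^{\otimes n})\subseteq\Delta(T)$.
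\end{proof}

\section{Higher-order functionals, subrank and rank}\label{sec:cons}

We give three consequences, one for each of these notions.

\subsection{Weightings of bipartitions}

Let $\mu$ be a probability distribution on the bipartitions $\{S,[k]\setminus S\}$ with both sides nonempty. The \emph{lower quantum functional} $F_\mu$ of \cite{CVZ} is defined as in \eqref{qf}, with objective $\sum_S\mu(S)H(\rho_S(\psi))$. It is always super-additive and super-multiplicative.

\begin{corollary}
The functional $F_\mu$ is a universal spectral point if and only if $\mu$ is supported on bipartitions that have a singleton side.
\end{corollary}
\begin{proof}
Sufficiency is the theorem of \cite{CVZ}. Conversely, $F_\mu$ is variational. If it is a spectral point, it therefore equals some $F_\theta$. Sum the logarithms of the values at the tensors $\unit2_{ij}$ over $i<j$. This gives
\[
\sum_S\mu(S)\,|S|(k-|S|)=\sum_{i<j}(\theta_i+\theta_j)=k-1.
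\]
We have $|S|(k-|S|)\geq k-1$, with equality only if one side is a singleton.
\end{proof}

The noncrossing upper functionals have the same values as $F_\mu$ at the tensors $\unit2_{ij}$. So the same computation shows that, for non-singleton weightings, these spectral points have no variational formula and are not functions of the entanglement polytope.

\subsection{Asymptotic subrank}

The asymptotic slice rank of a $3$-tensor $t$ equals $\min_\theta F_\theta(t)$ \cite{CVZ}. We show that this is the exact rate at which $t$ can reach \emph{all} compatible triples of marginals.

\begin{corollary}
Let $t\neq0$ be a $3$-tensor and $r=\min_\theta F_\theta(t)$. There is an integer $c$ such that, for all $n\geq1$ and $N=\lceil r^n\rceil$,
\[
\Delta_{(N,N,N)}\subseteq\Delta\bigl(\unit{(2n)^c}\otimes t^{\otimes n}\bigr).
\]
No larger $r$ has this property.
\end{corollary}
\begin{proof}
By the minimax theorem, some $q\in\Delta(t)$ has $H(q_i)\geq\log r$ for all $i$. Lemma~\ref{pieces} gives a uniform restriction of $\unit{(2n)^{O(1)}}\otimes t^{\otimes n}$ with all dimensions at least $N$. Apply Theorem~\ref{oneshot} with $m=1$. Conversely, $\Delta_{(N,N,N)}$ contains $\Delta(\unit N)$, so the inclusion forces $N\leq(2n)^cF_\theta(t)^n$ for every $\theta$.
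\end{proof}

In particular, comparing polytopes cannot bound asymptotic subrank below asymptotic slice rank.

\subsection{Tensor rank}

The last consequence does not need multiplicativity. It is an analogue, for maximisation over orbits, of the barrier for rank methods in \cite{EGOW}.

\begin{corollary}
Let $u$ be a continuous nonnegative function on the unit sphere of $V_{(n,n,n)}$. Put $\nu(t)=\sup_{g\in G}u(gt/\|gt\|)$ and $\nu(0)=0$. Suppose that $\nu(s+t)\leq\nu(s)+\nu(t)$ for all $s,t$, and that $\nu\leq1$ on tensors of rank one. Then $\nu\leq Cn\log^42n$ everywhere, for an absolute constant $C$.
\end{corollary}
\begin{proof}
The function $\nu$ is at most tensor rank. It is lower semicontinuous, so it is at most border rank. Apply Theorem~\ref{oneshot} with $m=1$ and $v_1=\unit n$, and write $\varphi=\varphi_1$. Given $s$, choose unit vectors $\psi_j\in G\cdot(\varphi+s/j)$ with $u(\psi_j)\geq\nu(\varphi+s/j)-1/j$. A limit point $\psi$ of these vectors has border rank at most $Ln$. Hence $\nu(s)\leq\nu(\varphi)+u(\psi)\leq96n+Ln$.
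\end{proof}

\end{document}
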